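\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\ozeta}{\overline{\zeta}}
\newcommand{\bmu}{\langle\mu\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\hol}{hol}

\title{Adiabatic limits of eta and zeta functions\\ by Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

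\begin{document}
\maketitle

\begin{abstract}
A loop $D$ of first-order elliptic differential operators determines a
self-adjoint operator $\delta_t$ on the total space, depending on an adiabatic
parameter $t$. Moroianu proved that the exponentiated eta invariant of
$\delta_t$ and $t\zeta(\delta_t,0)$ are smooth up to $t=0$, with limits given by
the holonomy of the determinant bundle and by a residue trace. For invertible
$D$ he treated the eta and zeta functions at every point of $\C$. We give a short
proof of these theorems in their original generality. The adiabatic
pseudo-differential calculus is replaced by an a priori estimate, the resolvent
identity and the Poisson summation formula. The proof also shows that the
expansions contain only even powers of $t$.
\end{abstract}

\section{Introduction}

The eta invariant of Atiyah, Patodi and Singer \cite{aps} depends on the whole
spectrum of an operator and can seldom be computed. On a manifold fibered over a
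circle, however, it simplifies when the circle is stretched by a factor $1/t$ and
$t\to0$. Witten \cite{wit} predicted that for Dirac operators this adiabatic limit
gives the holonomy of the determinant line bundle of the operators on the fibers.

The prediction was proved by Bismut and Freed \cite{bf} and by Cheeger \cite{ch},
and extended to other bases in \cite{bc}. Dai and Freed \cite{df} later derived it
more simply from variation and gluing formulas on manifolds with boundary. All
these arguments concern Dirac operators and use local index theory. Moroianu
\cite{mor} discovered that the formula holds for every family of first-order
elliptic differential operators. He also showed that the limit is attained
smoothly, and that for invertible families it is the value at $s=0$ of an identity
between meromorphic functions, with a companion for the zeta function. His proof
constructs an extension of the adiabatic calculus of Mazzeo and Melrose \cite{mm}
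on blown-up spaces, with a composition theorem, a full boundary symbol and complex
powers. For non-invertible families it inserts a frequency cut-off in order to stay
inside the calculus, and then has to remove it. We know of no other proof in this
generality; Nelson's recent extension to fibers with boundary \cite{nel} follows
the same route.

Here we prove Moroianu's theorems without constructing a calculus or a parametrix.
Conjugation by $e^{ik\theta}$ shifts the derivative along the circle by $tk$.
Therefore $t$ times the trace of a power of the resolvent is exactly a Riemann sum,
$\frac{t}{2\pi}\sum_kG(t,tk)$. The function $G$ is obtained by applying resolvents
to \emph{fixed} smooth sections, and on such sections $t$ is a regular perturbation
parameter. By Poisson summation the Riemann sum is smooth at $t=0$. Moreover, each
$t$-derivative gains one power of the spectral parameter. This gain gives the
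analytic continuation in $s$. It also shows that a fiberwise finite-rank
perturbation of the family does not change the eta invariant modulo $2\Z$, so no
cut-off is needed.

Several ingredients are borrowed. Conjugating by plane waves to compute traces is
the physicists' method of symbols, see \cite{ms} and the references there. Lesch and
Vertman \cite{lv} sum resolvent traces over Fourier modes by the Euler--Maclaurin
formula, in a situation where the variables separate. The Gamma normalizations are
from \cite{mor}. So is the plan of reducing to invertible families by adding trivial
bundles; it is credited there to Bismut, and the stabilization goes back to
\cite{as}. No result of these papers is assumed. Besides elliptic estimates and
Weyl's law on closed manifolds, we use two classical theorems, of Seeley and of
Rellich, which are stated below.

Section~\ref{prelim} fixes the notation. Section~\ref{mellin} contains a lemma on
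Mellin transforms, and Section~\ref{det} a formula for the holonomy. The main
estimate is in Section~\ref{res}. The theorems are stated and proved in
Section~\ref{inv} for invertible families and in Section~\ref{gen} for arbitrary
ones. Section~\ref{rem} records two consequences.

\section{Preliminaries}\label{prelim}

Let $N\to S^1=\R/2\pi\Z$ be a fibration with closed $n$-dimensional fibers
$N_\theta$, carrying a smooth family of metrics $g$. Let $E=E^+\oplus E^-$ be a
graded Hermitian bundle over $N$, and put $\cE^\pm_\theta=C^\infty(N_\theta,E^\pm)$.
Let $D:\cE^+\to\cE^-$ be a smooth family of elliptic differential operators of order
$1$. Choose a lift $Y$ of $\partial_\theta$ to $N$ and metric connections $\nabla^E$
on $E^\pm$. Then
\[
\nabla:=\nabla^E_Y+\tfrac14\operatorname{tr}(L_Yg)
\]
is a connection on $\cE^\pm$ preserving the fiberwise $L^2$ product. In particular it
is skew-symmetric on $L^2(N,E)$. We write $B'=[\nabla,B]$ and set
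\[
\gamma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
\bD=\begin{bmatrix}0&D^*\\D&0\end{bmatrix},\qquad
\delta_t=-it\gamma\nabla+\bD .
\]
For $t\neq0$ the operator $\delta_t$ is elliptic and self-adjoint.

For an elliptic operator $P$ of order $1$, self-adjoint in the second line, consider
the meromorphic continuations of
\begin{align*}
\zeta(P,s)&=\sum_{0\ne x\in\Spec(P^*P)}x^{-s/2}+\dim\ker P,\\
\oeta(P,s)&=\pi^{-1/2}\,\Gamma\Big(\frac{1+s}2\Big)
\sum_{0\ne\lambda\in\Spec P}\sign(\lambda)|\lambda|^{-s}+\dim\ker P .
\end{align*}
For invertible $P$ let $\ozeta(P,s)=\Gamma(s/2)\zeta(P,s)$. The value of a
meromorphic function at a point always means its constant Laurent coefficient there.
The eta invariant is $\oeta(P)=\oeta(P,0)$, and the residue trace of $|D|$ is
$\Tr_w|D|=\Res_{s=-1}\zeta(D,s)$.

A family $F(t,\cdot)$, $0\le t\le t_0$, of meromorphic functions is called
\emph{smooth} if near each $s_0$, for some $k$, the function $(s-s_0)^kF(t,s)$ is
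smooth in $(t,s)$ and holomorphic in $s$. All Laurent coefficients are then smooth in
$t$. The Taylor coefficients at $t=0$ are meromorphic in $s$, so it suffices to
compute them on a strip.

\section{Analytic extensions and Mellin transforms}\label{mellin}

The continuations above exist by the following classical theorem \cite{see,gs}. Let $P$
be a self-adjoint elliptic differential operator of order $1$ on a closed manifold, and
$B$ a differential operator. For large $K$, the trace $\Tr(B(P^2+\mu^2)^{-K})$ has an
asymptotic expansion in decreasing integer powers of $\mu$ as $\mu\to\infty$, uniformly
when $P$ and $B$ vary in a compact smooth family. Consequently $\Tr(B|P|^{-s})$, taken
on the complement of the kernel, extends meromorphically to $\C$. We apply this only on
the fibers, and on $N$ for fixed $t>0$.

Fix an integer $K$ with $2K\ge n+4$ and put
\[
\cM h(s)=c(s)\int_0^\infty\mu^{2K-1-s}h(\mu)\,d\mu,\qquad
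c(s)=\frac{2\,\Gamma(K)}{\Gamma(K-s/2)} .
\]
The factor $c$ is holomorphic and non-zero for $\Re s<2K$, and $c(0)=2$. For $x>0$,
$0<\Re s<2K$ and $\Re z>\frac12$, Euler's Beta integral gives
\begin{equation}\label{beta}
\cM\big[(\mu^2+x)^{-K}\big](s)=\Gamma(\tfrac s2)\,x^{-s/2},\qquad
\int_\R\Gamma(z)(x+\tau^2)^{-z}d\tau=\sqrt\pi\,\Gamma(z-\tfrac12)\,x^{\frac12-z}.
\end{equation}
We abbreviate $\bmu=1+\mu$.

\begin{lemma}\label{cont}
Let $\mu_0\in\{0,1\}$ and $-\infty\le a<b<2K$. Let $\Phi(t,\mu)$ be smooth in
$t\in[0,t_0]$ and measurable in $\mu\ge\mu_0$, with
$|\partial_t^J\Phi|\le C_J\bmu^{b-2K-J}$ for all $J$. Suppose that for every $t>0$
\[
F(t,s)=\int_{\mu_0}^\infty\mu^{2K-1-s}\Phi(t,\mu)\,d\mu\qquad(b<\Re s<2K)
\]
extends meromorphically to $a<\Re s<2K$. Then so does $F(0,\cdot)$, and $F$ is a smooth
family on this strip. The coefficients of its polar parts are polynomials in $t$.
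\end{lemma}

\begin{proof}
By Taylor's formula,
\[
F(t,s)=\sum_{j<J}F_j(s)\,t^j+\int_0^t\frac{(t-y)^{J-1}}{(J-1)!}
\int_{\mu_0}^\infty\mu^{2K-1-s}\,\partial_t^J\Phi(y,\mu)\,d\mu\,dy .
\]
The last term is smooth in $(t,s)$ and holomorphic in $s$ for $b-J<\Re s<2K$. Write the
identity for $J$ distinct positive values of $t$ and invert the Vandermonde matrix. This
shows that each $F_j$ extends meromorphically to $\max(a,b-J)<\Re s<2K$. All the claims
follow on that strip, and $J$ is arbitrary.
\end{proof}

\section{The determinant line bundle}\label{det}

We recall the definitions from \cite{bf}, in the normalization of \cite{mor}. For
$\alpha>0$ let $V_\alpha=\{\theta:\alpha\notin\Spec(D_\theta^*D_\theta)\}$. Over
$V_\alpha$, the spectral decompositions of $D^*D$ and $DD^*$ give
$\cE^\pm=\cE^\pm_{<\alpha}\oplus\cE^\pm_{>\alpha}$, where the $\cE^\pm_{<\alpha}$ are
smooth bundles of finite rank. On $V_\alpha$ one sets
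$\det(D)=\Lambda^{\rm top}(\cE^+_{<\alpha})^*\otimes\Lambda^{\rm top}\cE^-_{<\alpha}$.
Two such charts are glued by tensoring with the determinant of $D$ on the eigenspaces
between the two cuts. The Bismut--Freed connection is the connection induced by
projecting $\nabla$ onto $\cE^\pm_{<\alpha}$, plus the value at $s=0$ of
\[
A_\alpha(s)=\Gamma(1+\tfrac s2)\,\Tr_{\cE^+_{>\alpha}}
\big((D^*D)^{-1-s/2}D^*D'\big)\,d\theta .
\]
For an invertible family, $A(D,s)$ denotes the same expression with the trace taken over
the whole space.

\begin{lemma}\label{stab}
There are trivial bundles $U^\pm=S^1\times\C^{k_\pm}$ with $k_--k_+=\ind(D)$, and a smooth
family $S$ of smoothing operators, such that
\[
D_U=(D\oplus0)+S:\ \cE^+\oplus U^+\longrightarrow\cE^-\oplus U^-
\]
is invertible. With $\nabla=\partial_\theta$ on $U^\pm$, the form $A(D_U,s)$ is
meromorphic and
\[
\hol(\det(D))=\exp\Big(-\int_{S^1}A(D_U,0)\Big).
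\]
\end{lemma}

\begin{proof}
By compactness there are sections $e_1,\dots,e_{k_+}$ of $\cE^-$ whose span contains
$\ker D^*_\theta$ for all $\theta$, each being a compactly supported section of some
$\cE^-_{<\alpha}\to V_\alpha$. From now on take $\alpha$ larger than the finitely many cuts
just used. The corresponding $V_\alpha$ still cover $S^1$. Put
$L^\pm=U^\pm\oplus\cE^\pm_{<\alpha}$.

The map $T(v,z)=Dv+\sum z_je_j$ from $\cE^+\oplus U^+$ to $\cE^-$ is onto. Over $V_\alpha$
its kernel is that of the surjective bundle map $T:L^+\to\cE^-_{<\alpha}$. So $\ker T$ is a
smooth bundle of rank $k_-:=k_++\ind(D)$. Complex bundles over $S^1$ are trivial, hence it
has a global orthonormal frame $(f_j)$. Set $D_Uw=\big(Tw,((w,f_j))_j\big)$. This operator
is invertible, and $S=\Pi^-S\Pi^+$, where $\Pi^\pm$ are the orthogonal projections onto
$L^\pm$.

Thus $D_U$ is the direct sum of an isomorphism $D_L:L^+\to L^-$ and of $D$ on
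$\cE^+_{>\alpha}$. As $U^\pm$ are trivialized, $\det D_L$ is a nowhere vanishing section of
$\det(D)$ over $V_\alpha$. By the gluing rule these sections define a global section
$\sigma$. The derivative of $D_L$ for the projected connections is $\Pi^-D_U'\Pi^+$, so the
Bismut--Freed derivative of $\sigma$ is
\[
\big(\Tr_{L^+}(D_U^{-1}D_U')\,d\theta+A_\alpha(0)\big)\,\sigma .
\]
Differentiating $S=\Pi^-S\Pi^+$ gives $(1-\Pi^-)S'(1-\Pi^+)=0$. Hence $\cE^+_{>\alpha}$
contributes exactly $A_\alpha(s)$ to $A(D_U,s)$. So $A(D_U,s)$ is meromorphic, and the
bracket above equals $A(D_U,0)$.
\end{proof}

\section{Resolvent traces as Riemann sums}\label{res}

In this section $D$ may also stand for $(D\oplus0)+rS$ with $0\le r\le1$. We regard $U^\pm$
as part of $E^\pm$, living on an extra isolated point of each fiber. A \emph{vertical
operator of order $j$} is a smooth family of fiberwise differential operators of order at
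most $j$, plus a smooth family of fiberwise smoothing operators. If $B$ is vertical of order
$j$, or smoothing, then so is $B'$.

The spectral parameter ranges over $\mu\ge\mu_0$. We may always take $\mu_0=1$, and we may
take $\mu_0=0$ if $D$ is invertible. In both cases the elliptic estimate on the fibers gives,
for $B$ vertical of order $1$,
\begin{equation}\label{ell}
\|Bv\|^2\le C_B\big(\|\bD v\|^2+\mu^2\|v\|^2\big),
\end{equation}
with norms in $L^2(N,E)$. Introduce a further parameter $\tau\in\R$ and put
\[
p=\tau-it\nabla,\qquad \delta=\delta_{t,\tau}=\gamma p+\bD .
\]
Since $\gamma$ commutes with $p$ and anticommutes with $\bD$, and $[p,B]=-itB'$, we have
\begin{equation}\label{alg}
\delta^2=p^2+\bD^2-it\gamma\bD',\qquad
e^{-ik\theta}\delta_te^{ik\theta}=\delta_{t,tk},\qquad
\gamma\,\delta_{t,\tau}\,\gamma=-\delta_{-t,-\tau}.
\end{equation}
Constants below are independent of $t,\tau,\mu$. When $\mu_0=1$, they and $t_0$ are also
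independent of $r$, because this is so in \eqref{ell}.

For smooth $v$ let $\|v\|_k=\|(\delta+i\mu)^kv\|=\|(\delta-i\mu)^kv\|$. Let $\cP_j$ be the set
of finite sums of operators $t^aBp^b$ with $a\ge0$, $0\le b\le j$ and $B$ vertical of order
$j-b$. Then $\delta\in\cP_1$ and $\cP_j\cP_k\subset\cP_{j+k}$.

\begin{lemma}\label{apriori}
There is $t_0\in(0,1]$ such that for $|t|\le t_0$, all $j,k\ge0$ and $X\in\cP_j$,
\[
\bmu\|v\|_k\le C\|v\|_{k+1},\qquad \|Xv\|_k\le C_{X,k}\|v\|_{k+j}.
\]
\end{lemma}

\begin{proof}
By \eqref{alg},
$\|v\|_1^2=\mu^2\|v\|^2+\|pv\|^2+\|\bD v\|^2-t(i\gamma\bD'v,v)$. For small $|t|$, \eqref{ell}
bounds the last term by $\frac12(\|\bD v\|^2+\mu^2\|v\|^2)$. Using \eqref{ell} again we get
$\bmu\|v\|+\|Xv\|\le C\|v\|_1$ for $X\in\cP_1$. Applied to $(\delta+i\mu)^kv$, this proves the
first inequality.

We prove the second for $k=0$ by induction on $j$. An element of $\cP_{j+1}$ is a sum of terms
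$X_1Z$, where $X_1\in\cP_1$ and $Z$ is a product of at most $j$ factors $p$ or $\nabla^E_V$,
with $V$ a vertical vector field. Both $[\delta,p]=it\bD'$ and $[\delta,\nabla^E_V]$ lie in
$\cP_1$, the latter because $\nabla^E_V$ has scalar principal symbol. Hence
$[\delta,Z]\in\cP_j$, and
\[
\|X_1Zv\|\le C\|Zv\|_1\le C\|Z(\delta+i\mu)v\|+C\|[\delta,Z]v\|\le C\|v\|_{j+1}.
\]
For general $k$, expand $(\delta+i\mu)^kX$ in powers of $\mu$ and use the first inequality.
\end{proof}

From now on $|t|\le t_0$. By the lemma, $R_\pm=(\delta\pm i\mu)^{-1}$ exist for all
$\mu\ge\mu_0$. In particular $\delta_t$ is invertible if $D$ is. The $R_\pm$ preserve
$C^\infty(N,E)$. For $t\ne0$ this is elliptic regularity on $N$, as $S$ is bounded on every
$H^k(N)$; for $t=0$ it is elliptic regularity on the fibers.

Call a product
\[
W=B_1R_\pm B_2R_\pm\cdots B_hR_\pm
\]
a \emph{word of weight $M$} if the $B$'s are fixed vertical operators, $M$ of them of order $0$
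and the others of order $1$. Since $\|R_\pm v\|_{k+1}=\|v\|_k$, Lemma~\ref{apriori} gives
\begin{equation}\label{word}
\|Wv\|_{k+M}\le C\|v\|_k .
\end{equation}
For $t\neq0$, a word of weight $M>n+1$ maps $L^2$ to $H^M(N)$ and so is of trace class.

On smooth sections, $R=R_\pm$ satisfies
\begin{equation}\label{rules}
\nabla R=R\nabla-R\bD'R,\qquad\partial_\tau R=-R\gamma R,\qquad\partial_tR=iR\gamma\nabla R .
\end{equation}
The first identity is algebraic. Together with Lemma~\ref{apriori}, which controls vertical
derivatives, it shows that $R$ is bounded on each ordinary Sobolev space $H^k(N)$, locally
uniformly in $(t,\tau)$, \emph{including at $t=0$}. The resolvent identity then shows that
$(t,\tau)\mapsto Rv\in C^\infty(N,E)$ is continuous, and next that it is differentiable with the
stated derivatives. Moving every $\nabla$ to the right, we obtain for a word of weight $M$
\begin{equation}\label{der}
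\partial_t^j\partial_\tau^lW=\sum_{b\le j}W_b\nabla^b,
\end{equation}
where each $W_b$ is a sum of words of weight $M+j+l$ that begin with the same $B_1$.

Next we choose the sections on which traces will be computed. Write $1=\varphi_1^2+\varphi_2^2$ on
$S^1$, with real smooth $\varphi_1,\varphi_2$ supported in proper open arcs. In one fiber over each
arc, take an orthonormal eigenbasis of a connection Laplacian, consisting of sections of $E^+$ and
sections of $E^-$. Extend it over the arc by $\nabla$-parallel transport and multiply by the
corresponding $\varphi$. Call the resulting sections $u_\nu$. If $x_\nu$ is the eigenvalue belonging
to $u_\nu$, then $\varepsilon_\nu=(1+x_\nu)^{-(n+1)/2}$ is summable by Weyl's law. On $u_\nu$ the
operator $\nabla$ only differentiates $\varphi$, so
\begin{equation}\label{frame}
\|\nabla^bu_\nu\|\le C_b,\qquad|(w,\nabla^bu_\nu)|\le C_b\,\varepsilon_\nu\|w\|_*,\qquad
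\text{where }\ \|w\|_*^2=\int_{S^1}\|w\|^2_{H^{n+1}(N_\theta)}d\theta .
\end{equation}
If $X$ acts fiberwise and is uniformly of trace class on the fibers, then
\begin{equation}\label{fib}
\sum_\nu(Xu_\nu,u_\nu)=\int_{S^1}\Tr X_\theta\,d\theta,\qquad\sum_\nu(X\nabla u_\nu,u_\nu)=0,
\end{equation}
the latter because $\varphi_1\varphi_1'+\varphi_2\varphi_2'=0$. Parseval's identity, in $\theta$ and
then in the fiber, gives $\sum_{k\in\Z}\sum_\nu|(v,e^{ik\theta}u_\nu)|^2=2\pi\|v\|^2$. Hence every
trace class operator $T$ on $L^2(N,E)$ satisfies
\begin{equation}\label{pars}
\Tr T=\frac1{2\pi}\sum_{k,\nu}(Te^{ik\theta}u_\nu,e^{ik\theta}u_\nu).
\end{equation}

\begin{proposition}\label{main}
Let $W$ be a word of weight $M\ge n+3$. Put $m=0$ if $B_1$ is smoothing, and $m=n+1$ otherwise. Then
$\Phi(t,\mu)=t\Tr W|_{\tau=0}$ extends smoothly to $t\in[0,t_0]$, and
\begin{equation}\label{est}
|\partial_t^J\Phi(t,\mu)|\le C_J\bmu^{m+1-M-J}\qquad(J\ge0).
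\end{equation}
Its Taylor series at $t=0$ is that of $\frac1{2\pi}\int_\R G(t,\tau)\,d\tau$, where
$G(t,\tau)=\sum_\nu(Wu_\nu,u_\nu)$.
\end{proposition}

\begin{proof}
Let $w=\partial_t^j\partial_\tau^lWu_\nu$. Since $\tau=p+it\nabla$, and $it\nabla$ is symmetric and
commutes with $p$, \eqref{frame} gives
\[
|\tau^a(w,u_\nu)|=\Big|\sum_{b\le a}\binom ab\big(p^bw,(it\nabla)^{a-b}u_\nu\big)\Big|
\le C\varepsilon_\nu\sum_{b\le a}\|p^bw\|_* .
\]
Now $\|p^bw\|_*\le C\|w\|_{b+n+1}$ by Lemma~\ref{apriori}. If $B_1$ is smoothing, write $w=B_1w_1$ by
removing the first letter in \eqref{der}. Then $\|p^bw\|_*\le C\|w_1\|_b$, because $Bp^bB_1\in\cP_b$
for every vertical $B$. By \eqref{word}, \eqref{der} and \eqref{frame}, the norm $\|\cdot\|_{M+j+l}$ of
$w$, respectively $w_1$, is bounded independently of $\nu$. The first inequality of
Lemma~\ref{apriori} therefore gives
\[
|\tau^a(w,u_\nu)|\le C\varepsilon_\nu\bmu^{a+m-M-j-l}\qquad(a\le l+2).
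\]
So the series for $G$ may be differentiated termwise. Using the exponents $a$ and $a+2$, and
$\int_\R(1+\tau^2/\bmu^2)^{-1}d\tau=\pi\bmu$, we get
\begin{equation}\label{int}
\int_\R\sup_{|t|\le t_0}|\tau^a\partial_t^j\partial_\tau^lG|\,d\tau\le C\bmu^{m+1-M+a-j-l}
\qquad(a\le l).
\end{equation}

For $t>0$, formulas \eqref{pars} and \eqref{alg} and Poisson summation give
\[
2\pi\,\Phi=t\sum_{k\in\Z}G(t,tk)=\sum_{q\in\Z}\int_\R e^{-2\pi iq\tau/t}\,G(t,\tau)\,d\tau .
\]
This is legitimate since $G$ and its Fourier transform decay quadratically. By \eqref{int}, the term
$q=0$ is smooth for $|t|\le t_0$ and obeys \eqref{est}. For $q\ne0$, integrate by parts $l=2J+2$ times
to write the $q$-th term as
\[
\Big(\frac t{2\pi iq}\Big)^l\int_\R e^{-2\pi iq\tau/t}\,\partial_\tau^lG\,d\tau .
\]
A $t$-derivative either falls on $G$ or costs at most a factor $C|q|(1+|\tau|)t^{-2}$. By \eqref{int},
the $J$-th derivative of this term is thus bounded by
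\[
C\,t^{l-2J}|q|^{J-l}\bmu^{m+1-M+J-l}\le C\,t^2q^{-2}\bmu^{m+1-M-J}.
\]
So the sum over $q\ne0$ obeys \eqref{est}, and all its derivatives tend to $0$ as $t\to0$.
\end{proof}

We need three instances. Let $Q=R_+R_-=(\delta^2+\mu^2)^{-1}$. Then $Q^K$ is a word of weight $2K$, and
$\delta Q^K=\frac12(R_++R_-)Q^{K-1}$ is a sum of words of weight $2K-1$. Traces over $N$ are taken at
$\tau=0$.

\begin{corollary}\label{three}
\textup{(a)} The Taylor series of $\Phi_\zeta=t\Tr Q^K$ at $t=0$ is even, and
\[
\Phi_\zeta(0,\mu)=\frac1{2\pi}\int_{S^1}\int_\R\Tr(\mu^2+\tau^2+\bD^2)^{-K}\,d\tau\,d\theta .
\]
\textup{(b)} The Taylor series of $\Phi_\eta=t\Tr(\delta Q^K)$ at $t=0$ is odd, and
\[
\partial_t\Phi_\eta(0,\mu)=\frac K{i\pi}\int_{S^1}\int_\R
\Tr\big((\mu^2+\tau^2+D^*D)^{-K-1}D^*D'\big)\,d\tau\,d\theta .
\]
\textup{(c)} If $B$ is a smoothing vertical operator which anticommutes with $\gamma$, then
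$|\Tr(BQ^K)|\le C\bmu^{-2K}$ for $0<t\le t_0$.
\end{corollary}

\begin{proof}
As $\gamma u_\nu=\pm u_\nu$, replacing $W$ by $\gamma W\gamma$ does not change $G$. By \eqref{alg},
$G(-t,-\tau)=G(t,\tau)$ in case (a) and $G(-t,-\tau)=-G(t,\tau)$ in case (b). This proves the parities.
The formula in (a) follows from \eqref{fib}.

At $t=0$ the operator $Q=(\mu^2+\tau^2+\bD^2)^{-1}$ commutes with $\gamma$ and $\bD$. In case (c) this
gives $G(0,\tau)=0$, so $\Phi(0,\mu)=0$. Then $|\Phi/t|\le\sup_t|\partial_t\Phi|\le C\bmu^{-2K}$, by
\eqref{est} with $m=0$ and $J=1$.

For the formula in (b), \eqref{alg} gives at $t=0$
\[
\partial_t(\delta Q^K)=-i\gamma\nabla Q^K
+(\gamma\tau+\bD)\sum_{j=1}^KQ^j\,(2i\tau\nabla+i\gamma\bD')\,Q^{K+1-j}.
\]
Terms which anticommute with $\gamma$ do not contribute to $\partial_tG$. Of the others, those containing
$\nabla$ are multiples of $\gamma Q^a\nabla Q^b=\gamma Q^{a+b}\nabla+\gamma Q^a(Q^b)'$. By \eqref{fib}
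such a term contributes $\frac b{a+b}\int_{S^1}\partial_\theta\Tr(\gamma Q^{a+b})\,d\theta=0$. With
$f(x)=(\mu^2+\tau^2+x)^{-K-1}$, what remains is
\[
\partial_tG(0,\tau)=iK\int_{S^1}\Tr\big(f(\bD^2)\bD\gamma\bD'\big)d\theta
=iK\int_{S^1}\Tr\big(f(D^*D)\,((D^*)'D-D^*D')\big)d\theta .
\]
Finally, $(D^*)'D=(D^*D)'-D^*D'$, and $\Tr(f(D^*D)(D^*D)')$ is the derivative of a function on $S^1$. So
$\partial_tG(0,\tau)=-2iK\int_{S^1}\Tr(f(D^*D)D^*D')\,d\theta$.
\end{proof}

\section{The adiabatic limit for invertible families}\label{inv}

\begin{theorem}\label{thinv}
Let $D$ be invertible. Then $\oeta(\delta_t,s)$ and $t\ozeta(\delta_t,s)$ extend to $t\in[0,t_0]$ as
smooth families of meromorphic functions on $\C$, and
\begin{align}
\lim_{t\to0}\oeta(\delta_t,s)&=\frac1{i\pi}\int_{S^1}A(D,s),\label{leta}\\
\lim_{t\to0}t\ozeta(\delta_t,s)&=\frac1{\sqrt\pi}\int_{S^1}\ozeta(D,s-1)\,d\theta.\label{lzeta}
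\end{align}
Both Taylor series at $t=0$ are even. In particular $\partial_t(t\ozeta(\delta_t,s))$ vanishes at $t=0$.

The statements about $\oeta$ also hold for the family $D_U$ on the half-plane $\Re s>-1$, provided that
its eta function extends meromorphically there for each small $t>0$.
\end{theorem}

\begin{proof}
Take $\mu_0=0$. By \eqref{beta},
\[
t\ozeta(\delta_t,s)=\cM\Phi_\zeta(s),\qquad t\oeta(\delta_t,s)=\pi^{-1/2}\cM\Phi_\eta(s+1).
\]
For fixed $t>0$ the left-hand sides are meromorphic, by Section~\ref{mellin} or by hypothesis. By
\eqref{est}, Lemma~\ref{cont} applies with $b=n+3$. Since $K$ can be taken arbitrarily large, both
families are smooth. By Corollary~\ref{three}, the first has an even Taylor series and the second an odd
one. So the second vanishes at $t=0$, and it remains smooth after division by $t$.

We compute the limits on the strip $n+2<\Re s<2K-1$, where all sums and integrals converge absolutely. Use
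an eigenbasis of $D^*D$ on each fiber. An eigenvalue $x$ of $D^*D$ occurs twice in $\bD^2$. By
Corollary~\ref{three}(a) and \eqref{beta}, it contributes
\[
\frac1\pi\int_\R\Gamma(\tfrac s2)(x+\tau^2)^{-s/2}d\tau
=\pi^{-1/2}\,\Gamma(\tfrac{s-1}2)\,x^{-(s-1)/2}
\]
to the limit of $t\ozeta$. This is \eqref{lzeta}. Differentiating the first formula of \eqref{beta} in $x$,
we get
\begin{align*}
\pi^{-1/2}\int_\R\cM\big[K(\mu^2+\tau^2+x)^{-K-1}\big](s+1)\,d\tau
&=\pi^{-1/2}\int_\R\Gamma(\tfrac{s+3}2)(x+\tau^2)^{-\frac{s+3}2}d\tau\\
&=\Gamma(1+\tfrac s2)\,x^{-1-s/2}.
\end{align*}
With Corollary~\ref{three}(b), this is \eqref{leta}.
\end{proof}

\section{The adiabatic limit for arbitrary families}\label{gen}

Let $D$ be any family as in Section~\ref{prelim}. Choose $D_U$ as in Lemma~\ref{stab}, and let $\delta^U_t$
be the operator built from $D_U$.

\begin{lemma}\label{comp}
For small $t>0$, the function $\oeta(\delta^U_t,s)$ extends meromorphically to $\Re s>-1$, and
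\[
\oeta(\delta_t^U)\equiv\oeta(\delta_t)+\ind(D)\pmod{2\Z}.
\]
\end{lemma}

\begin{proof}
Fix $t$. Let $P_r=P_0+r\bS$ be the operator built from $(D\oplus0)+rS$, where
$\bS=\left[\begin{smallmatrix}0&S^*\\S&0\end{smallmatrix}\right]$. Then $P_1=\delta^U_t$, while $P_0$ is the
direct sum of $\delta_t$ and of $k_++k_-$ operators $\mp it\partial_\theta$. Each of the latter has symmetric
spectrum and a one-dimensional kernel. So $\oeta(P_0,s)=\oeta(\delta_t,s)+k_++k_-$, and
$k_++k_-\equiv\ind(D)$ modulo $2$.

The operator $P_0$ is self-adjoint with compact resolvent, and $\bS$ is bounded and symmetric. By Rellich's
theorem \cite[Theorem VII.3.9]{kato}, $P_r$ has an orthonormal eigenbasis $\psi_j(r)$ with eigenvalues
$\lambda_j(r)$, all analytic in $r$. Moreover $\partial_r\lambda_j=(\bS\psi_j,\psi_j)$. Call $j$ \emph{large} if
$|\lambda_j(0)|>\|\bS\|+1$, so that $|\lambda_j(r)|>1$ for $0\le r\le1$. Each of the finitely many other indices
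contributes $\pm1$ to $\oeta(P_0)$ and $\pm1$ to $\oeta(P_1)$, a zero eigenvalue being counted as $+1$. Their
contribution to the difference is therefore even.

For $\Re s>n+1$, the large indices give
\begin{equation}\label{var}
\sum_{j\text{ large}}\sign(\lambda_j)|\lambda_j|^{-s}\Big|_{r=0}^{r=1}
=-s\int_0^1\sum_{j\text{ large}}(\bS\psi_j,\psi_j)|\lambda_j|^{-s-1}dr
=\frac{-s}{\Gamma(\frac{s+1}2)}\int_0^1\cM h_r(s+1)\,dr,
\end{equation}
where the last step uses \eqref{beta} and requires $\Re s<2K-1$, and
\[
h_r(\mu)=\sum_{j\text{ large}}(\bS\psi_j,\psi_j)(\lambda_j^2+\mu^2)^{-K}.
\]
The function $h_r$ is bounded. For $\mu\ge1$ it differs from $\Tr(\bS(P_r^2+\mu^2)^{-K})$ by finitely many terms
of size $O(\mu^{-2K})$. By Corollary~\ref{three}(c) with $\mu_0=1$, we have $|h_r(\mu)|\le C\bmu^{-2K}$ uniformly
in $r$. Hence the right-hand side of \eqref{var} is holomorphic for $-1<\Re s<2K-1$ and vanishes at $s=0$.
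\end{proof}

\begin{theorem}\label{thgen}
Let $D$ be any family of first-order elliptic differential operators over $S^1$. Then $e^{-i\pi\oeta(\delta_t)}$
and $t\zeta(\delta_t,0)$ extend smoothly to $t=0$, with even Taylor series, and
\begin{align}
\lim_{t\to0}e^{-i\pi\oeta(\delta_t)}&=(-1)^{\ind(D)}\hol(\det(D)),\label{hol}\\
\lim_{t\to0}t\zeta(\delta_t,0)&=-\int_{S^1}\Tr_w|D|\,d\theta,\label{z0}\\
\lim_{t\to0}\Big(\zeta(\delta_t,0)+\frac1t\int_{S^1}\Tr_w|D|\,d\theta\Big)&=0.\label{z1}
\end{align}
\end{theorem}

\begin{proof}
\emph{The eta invariant.} By Lemma~\ref{comp},
$e^{-i\pi\oeta(\delta_t)}=(-1)^{\ind(D)}e^{-i\pi\oeta(\delta^U_t)}$, and the last part of Theorem~\ref{thinv}
applies. So $\oeta(\delta_t^U)$ is smooth at $t=0$, with even Taylor series and limit
$\frac1{i\pi}\int_{S^1}A(D_U,0)$. Lemma~\ref{stab} now gives \eqref{hol}.

\emph{The value $\zeta(\delta_t,0)$.} Here we use $D$ itself, with $\mu_0=1$. Let
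\[
F(t,s)=\int_1^\infty\mu^{2K-1-s}\Phi_\zeta(t,\mu)\,d\mu .
\]
For $t>0$, the kernel of $\delta_t$ contributes $t\dim\ker(\delta_t)/s$. For the rest of the spectrum, extending the
integral to $(0,\infty)$ adds a function holomorphic in $\Re s<2K$. By \eqref{beta}, $F(t,\cdot)$ is therefore
meromorphic on this half-plane. Since $\Gamma(s/2)/c(s)$ has residue $1$ at $0$,
\[
\Res_{s=0}F(t,s)=t\zeta(\delta_t,0).
\]
By Lemma~\ref{cont} and Corollary~\ref{three}(a), this residue is an even polynomial in $t\in[0,t_0]$, with constant
term $\Res_{s=0}F(0,s)$.

The integrand over $S^1$ in the formula for $\Phi_\zeta(0,\mu)$ has an expansion in powers of $\mu$, uniformly in
$\theta$. To see this, integrate in $\tau$ the expansion of Section~\ref{mellin} in powers of $(\mu^2+\tau^2)^{1/2}$.
So the residue of $F(0,s)$ can be computed fiber by fiber. The kernel of $\bD_\theta$ contributes a multiple of
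$1/(s-1)$. As in the proof of \eqref{lzeta}, the rest of the spectrum contributes
\[
\frac{\Gamma(\frac{s-1}2)}{\sqrt\pi\,c(s)}\,\zeta(D_\theta,s-1),
\]
up to a function holomorphic near $s=0$. Since $\Gamma(-\frac12)=-2\sqrt\pi$ and $c(0)=2$, the residue is
$-\Tr_w|D_\theta|$. This proves \eqref{z0}. The polynomial has no linear term, which is \eqref{z1}.
\end{proof}

\section{Closing remarks}\label{rem}

The expansion of the eta invariant also terminates. For large $\Re s$, differentiating the eigenvalues of
$\delta=\delta^U_t$ gives
\[
t^2\partial_t\oeta(\delta,s)=-s\,\pi^{-1/2}\cM\big[t\Tr((\delta-\bD_U)Q^K)\big](s+1).
\]
The operator $(\delta-\bD_U)Q^K$ is a sum of words of weight $2K-1$, and the identity itself continues the Mellin
transform to $\Re s>-1$. By Lemma~\ref{cont}, the polar part of this transform at $s=0$ is polynomial in $t$. Hence so
is $t^2\partial_t\oeta(\delta^U_t)$. As $\oeta(\delta_t^U)$ is smooth at $t=0$ with even Taylor series, for small $t$
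the invariant $\oeta(\delta_t)$ is congruent modulo $2\Z$ to an even polynomial.

As in \cite{mor}, the first-order term of \eqref{lzeta} at $s=0$ gives the limit of
$\log\det(\delta_t)=-\partial_s\zeta(\delta_t,0)$ for invertible $D$. From
$\Gamma(\frac{s-1}2)/(\sqrt\pi\,\Gamma(\frac s2))=-s-(1-\log2)s^2+O(s^3)$ we find that $t\log\det(\delta_t)$ is smooth
at $t=0$, with
\[
\lim_{t\to0}t\log\det(\delta_t)=\int_{S^1}\big(\zeta(D,-1)+(1-\log2)\Tr_w|D|\big)\,d\theta .
\]
The coefficients differ from those printed in the corresponding corollary of the arXiv version of \cite{mor}. The sign
of the first term can be checked for $N=S^1$ and $D$ a constant $a>0$, where $\det(\delta_t)=4\sinh^2(\pi a/t)$.

\end{document}
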